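\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nn}{\mathbf n}
\title{\bf The $L^p$ Neumann problem for the Stokes system in convex domains: a dimension-free range and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the $L^p$ Neumann problem for the Stokes system is uniquely solvable for $1<p\le 5+2\sqrt2$ in every bounded convex or semi-convex domain of $\R^n$, $n\ge3$. In low dimensions the range is larger; for $n=3$ it is $1<p<8+4\sqrt2$. The range known before shrinks to $p=2$ as $n\to\infty$. We also show that a finite upper bound is unavoidable: there is a constant $p^*$ such that, in every sufficiently large dimension, some bounded convex domain fails to have solvability for all $p>p^*$.
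\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain with outer unit normal $\nn$. We consider
\begin{equation}\label{stokes}
\begin{cases}
-\Delta u+\nabla\phi=0,\quad \dv u=0&\text{in }\Omega,\\
\partial u/\partial\nn-\phi\,\nn=g&\text{on }\partial\Omega,\\
(\nabla u)^\star,\ \phi^\star\in L^p(\partial\Omega).
\end{cases}
\end{equation}
Here $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $w^\star(z)$ is the supremum of $|w|$ over the cone $\Gamma(z)=\{x\in\Omega:|x-z|<Cd(x)\}$. The boundary values are taken nontangentially almost everywhere.

\begin{defn}
The $L^p$ Neumann problem is \emph{uniquely solvable} if, for each $g\in L^p(\partial\Omega,\R^n)$ of mean zero, \eqref{stokes} has a solution, unique up to a constant in $u$, and
$\|(\nabla u)^\star\|_{L^p}+\|\phi^\star\|_{L^p}\le C\|g\|_{L^p}$.
\end{defn}

For Laplace's equation the theory is complete. Dahlberg and Kenig \cite{dk} found the sharp range $1<p<2+\varepsilon$ in Lipschitz domains. After work of Kim and Shen \cite{ks} and Maz'ya \cite{ma}, the full range $1<p<\infty$ was reached by Geng and Shen \cite{gs10} in convex domains and by Yang \cite{y} in semi-convex ones.

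For the Stokes system in Lipschitz domains, Fabes, Kenig and Verchota \cite{fkv} treated $p=2$. Mitrea and Wright \cite{mw} obtained $1<p<2+\varepsilon$ for $n=3$ and $\frac{2(n-1)}{n+1}-\varepsilon<p<2+\varepsilon$ for $n\ge4$. In convex domains, Geng and Shen \cite{gs} raised the upper bound to $\frac{2(n-1)}{n-2}+\varepsilon$ and left open whether either bound is sharp. The best result we know of is that of Miao and Peng \cite{mp}, for convex and semi-convex domains:
\begin{equation}\label{old}
\begin{gathered}
1<p<\frac{16}3\quad(n=3),\\
\frac{2(n-1)}{n+1}-\varepsilon<p<\frac{2(n-1)}{n-2}+\frac{2(n+1)}{n(n-1)(n-2)}\quad(n\ge4).
\end{gathered}
\end{equation}
Apart from the $\varepsilon$, which depends on the domain, both endpoints tend to $2$ as $n\to\infty$. This leads to the following question.

\begin{center}
{\bf Problem.} Does the range for convex domains really shrink with the dimension? Or is it $1<p<\infty$, as for the Laplacian?
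\end{center}

Neither is the case. Semi-convex domains, which include all convex ones, are defined in Section 2.

\begin{thm}\label{thm1}
Let $\Omega\subset\R^n$ be a bounded semi-convex domain. The $L^p$ Neumann problem \eqref{stokes} is uniquely solvable if
\begin{equation}\label{new}
\begin{cases}
1<p<(4+2\sqrt2)\,\dfrac{n-1}{n-2},&3\le n\le8,\\[6pt]
1<p<5+2\sqrt2+\varepsilon,&n\ge9,
\end{cases}
\end{equation}
where $\varepsilon=\varepsilon(\Omega)>0$.
\end{thm}

\begin{rem}
(i) The lower endpoint is now $1$ in every dimension. The upper endpoint in \eqref{old} is about $5.33$ for $n=3$ and $3.42$ for $n=4$. In \eqref{new} it is about $13.66$ and $10.24$, and it always exceeds $7.82$.

(ii) The proof shows that solutions with vanishing Neumann data are H\"older continuous up to the boundary in every dimension (Proposition \ref{holder}).
\end{rem}

Our second result shows that a finite upper bound independent of $n$ is the right form of the theorem.

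\begin{thm}\label{thm2}
There are $n_0$ and $p^*<\infty$ with the following property. For every $n\ge n_0$ there is a bounded convex domain in $\R^n$ in which the $L^p$ Neumann problem \eqref{stokes} is not solvable for any $p>p^*$.
\end{thm}

\begin{rem}
We do not compute $n_0$ or $p^*$, and we do not claim that the upper bounds in \eqref{new} are optimal. Whether all $p<\infty$ are allowed for $n=3$ remains open. The domains with small weak curvature, also studied in \cite{mp}, are not considered here.
\end{rem}

We now describe the ideas and their sources. Put $V=\nabla u-\phi I$. Tolksdorf \cite{t} and Geng and Shen \cite{gs} applied Grisvard's identity \cite{g} to the rows of $V$. Miao and Peng \cite{mp} inserted the weight $|V|^\alpha$, with $\alpha$ of order $1/n$. We keep their scheme, but use powers of $|\nabla u|^2+\phi^2/\sqrt2$ in place of powers of $|V|^2=|\nabla u|^2+n\phi^2$. This permits every $\alpha<2+2\sqrt2$.

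For $n\le8$, H\"older continuity follows by Sobolev embedding. For $n\ge9$ we prove that convex cones carry no nonconstant homogeneous solutions of finite local energy whose degree has nonpositive real part. Separating the radial component of the velocity, as we do there, is a device from the spectral theory of the Stokes system in cones \cite{kms,kmr}. The H\"older estimate improves the range above $2$. It also gives the whole range below $2$, by the method of \cite{dk}.

For Theorem \ref{thm2} we start from a thin cone containing many lines, for which $1$ is a multiple homogeneity exponent. A convex perturbation moves this exponent by an amount governed by the Neumann matrix. For the Laplacian that kernel is positive and the exponent increases. Here, in high dimension, a positive combination of its values has a block with negative determinant, and one exponent drops below $1$.

Section 2 fixes notation. Section 3 contains the second-order estimate and Section 4 the H\"older estimate. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 5 and 6. The Neumann matrix is computed in Appendix A.

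\section{Preliminaries}
We call $V=\nabla u-\phi I$ the \emph{stress}. Its rows are $V^s=\nabla u^s-\phi e_s$. It determines $\phi$ and $\nabla u$, and \eqref{stokes} says that $\dv V^s=0$ and $V\nn=g$. We use freely the interior estimate $|V(x)|\le C\fint_{B_r(x)}|V|$ and its analogues for derivatives. We also use that $\|V^\star\|_{L^p}$ is independent of the aperture, up to constants.

Fix $L,k_0\ge0$. Let $\mathcal G$ be the class of $\psi:\R^{n-1}\to\R$ such that $\psi(0)=0$, $|\nabla\psi|\le L$ and $\psi+\frac{k_0}2|x'|^2$ is convex. A bounded domain is \emph{semi-convex} if, in a ball of fixed radius about each boundary point and after a rigid motion, it coincides with $\{x_n>\psi(x')\}$ for some $\psi\in\mathcal G$. For $0<r\le1$ put
\[
Z_r=\{|x'|<r,\ \psi(x')<x_n<(L+1)r\},\qquad I_r=\{(x',\psi(x')):|x'|<r\}.
\]
We say that $V$ is a \emph{local solution} in $Z_r$ if $(u,\phi)\in H^1\times L^2$, $\dv u=0$, and $\int_{Z_r}V:\nabla\varphi=0$ for all $\varphi\in H^1(Z_r)$ vanishing on $\partial Z_r\setminus I_r$. We write
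\[
E(r)=r^{1-n/2}\|V\|_{L^2(Z_r)},\qquad q_0=4+2\sqrt2 .
\]
The class $\mathcal G$ is preserved by recentering and by $\psi\mapsto\psi(r\,\cdot)/r$ for $r\le1$. In local estimates, constants depend only on $n,L,k_0$, the aperture and the exponents involved.

If $V^\star\in L^1(\partial\Omega)$ and $V\nn=g$ nontangentially, then
\begin{equation}\label{weak}
\int_\Omega V:\nabla\varphi=\int_{\partial\Omega}g\cdot\varphi\qquad\text{for all Lipschitz }\varphi .
\end{equation}
To see this, apply the divergence theorem above vertical translates of the graph in each chart. By \cite{fkv}, the $L^2$ Neumann problem is uniquely solvable in any bounded Lipschitz domain. By \eqref{weak}, its solution is the variational one.

If $\psi$ is smooth and $X$ is a smooth field tangent to its graph, differentiating $X\cdot\nn=0$ along $X$ gives
\begin{equation}\label{curv}
((X\cdot\nabla)X)\cdot\nn=-X\cdot(X\cdot\nabla)\nn\le k_0|X|^2 .
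\end{equation}

We need two more known results.

\begin{lem}[Escobar \cite{e}; Maz'ya {\cite[Section 3]{ma}}]\label{poinc}
If $\omega$ is a convex subdomain of a hemisphere of $S^{n-1}$, then $(n-1)\int_\omega|f-\fint_\omega f|^2\le\int_\omega|\nabla f|^2$ for $f\in H^1(\omega)$.
\end{lem}

\begin{lem}[Shen \cite{s}; see {\cite[Theorem 3.2]{gs}}]\label{shen}
Let $2<p<\bar p$, $K>1$ and $c>0$. Let $Q_0$ be a surface cube, $F\in L^2(2Q_0)$ and $f\in L^p(2Q_0)$. Put $m_Q=\sup_{Q'\supset Q}(\fint_{Q'}|f|^2)^{1/2}$. Suppose that for each dyadic subcube $Q$ with $|Q|\le c|Q_0|$ we have $|F|\le|F_Q|+|R_Q|$ on $2Q$, where
\[
\Big(\fint_{2Q}|F_Q|^2\Big)^{1/2}\le Cm_Q,\qquad
\Big(\fint_{2Q}|R_Q|^{\bar p}\Big)^{1/\bar p}\le C\Big(\fint_{KQ}|F|^2\Big)^{1/2}+Cm_Q .
\]
Then $(\fint_{Q_0}|F|^p)^{1/p}\le C'(\fint_{2Q_0}|F|^2)^{1/2}+C'(\fint_{2Q_0}|f|^p)^{1/p}$.
\end{lem}

\section{A $W^{1,2}$ estimate for the nonlinear gradient}
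In this section $F=|\nabla u|^2+\phi^2/\sqrt2$.

\begin{lem}\label{second}
Let $4\le q<q_0$, let $V$ be a local solution in $Z_1$, and put $H=F^{q/4}$. Then
\[
\|H\|_{H^1(Z_{1/2})}\le C\|V\|_{L^2(Z_1)}^{q/2},\qquad
\|V\|_{L^{qn/(n-2)}(Z_{1/2})}\le C\|V\|_{L^2(Z_1)} .
\]
\end{lem}

The proof rests on a pointwise inequality, which we verify at the end of the section.

\begin{lem}\label{point}
For a solution of the Stokes system, put $J=\sum_s(V^s\cdot\nabla)V^s$ and $D=|\nabla^2u|^2+|\nabla\phi|^2$. Let $\alpha_0=2+2\sqrt2$. Then $\dv J=D$ and
$FD+\frac{\alpha_0}2J\cdot\nabla F\ge0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{second}]
The second estimate follows from the first by Sobolev's inequality.

Suppose first that $\psi$ is smooth. Then $V$ is smooth up to $I_1$ by the standard regularity theory \cite{gm}. With $\alpha=q-2$, Lemma \ref{point} gives
\[
\dv(F^{\alpha/2}J)\ge(1-\alpha/\alpha_0)F^{\alpha/2}D .
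\]
We have $|J|\le C(FD)^{1/2}$ and $|\nabla H|^2\le CF^{\alpha/2}D$. By \eqref{curv}, $J\cdot\nn\le CF$ on $I_1$. Let $\eta$ be a cut-off function vanishing near $\partial Z_1\setminus I_1$. Multiply by $\eta^2$, integrate by parts, and use $\int_{I_1}(\eta H)^2\le C\int_{Z_1}\eta H|\nabla(\eta H)|$. Young's inequality gives
\begin{equation}\label{cacc}
\int_{Z_1}|\nabla(\eta H)|^2\le C\int_{Z_1}(\eta^2+|\nabla\eta|^2)H^2 .
\end{equation}
Hence $\|H\|_{L^{2n/(n-2)}(Z_s)}\le C(t-s)^{-1}\|H\|_{L^2(Z_t)}$ for $\frac12\le s<t\le\frac34$. Interpolating $L^2$ between $L^{2n/(n-2)}$ and $L^{4/q}$ and iterating in the usual way, we get
\[
\|H\|_{L^2(Z_{2/3})}\le C\|H\|_{L^{4/q}(Z_{3/4})}\le C\|V\|^{q/2}_{L^2(Z_1)}.
\]
One more use of \eqref{cacc} finishes the smooth case.

For general $\psi$, mollify and add small constants. This gives smooth $\psi_j\ge\psi$, converging uniformly to $\psi$, with the same $L$ and $k_0$. Let $Z^j=Z_1\cap\{x_n>\psi_j\}$, and let $X_j$ consist of the fields in $H^1(Z^j)$ that vanish on the top and sides. The map $\dv:X_j\to L^2(Z^j)$ has a right inverse bounded uniformly in $j$: extend the datum to the whole cylinder with mean zero and apply Bogovskii's operator. So we can find $(w_j,\pi_j)\in X_j\times L^2(Z^j)$ with $\dv w_j=0$ and
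\[
\int_{Z^j}(\nabla w_j-\pi_jI):\nabla\varphi=-\int_{Z^j}V:\nabla\varphi=\int_{Z_1\setminus Z^j}V:\nabla\tilde\varphi\qquad(\varphi\in X_j),
\]
where $\tilde\varphi$ is the extension of $\varphi$ by even reflection across the graph of $\psi_j$. Then $V_j=V+\nabla w_j-\pi_jI$ is a local solution in $Z^j$, and
$\|V_j-V\|_{L^2(Z^j)}\le C\|V\|_{L^2(Z_1\setminus Z^j)}\to0$.
Apply the smooth case to $V_j$ and use interior convergence and Fatou's lemma.
\end{proof}

\begin{rem}\label{compact}
Let $V_j$ be local solutions in $Z_1$ for $\psi_j\in\mathcal G$, bounded in $L^2$ and extended by zero. Along a subsequence, $\psi_j\to\psi$ locally uniformly, and $V_j$ converges weakly, and smoothly in the interior, to a local solution for $\psi$. By the higher integrability in Lemma \ref{second}, the convergence is strong in $L^2$ on the cylinder of half the size.
\end{rem}

\begin{proof}[Proof of Lemma \ref{point}]
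Write $A=\nabla u$ and $c=1/\sqrt2$. From $\dv V^s=0$ and $\operatorname{tr}A=0$ we find
\[
\dv J=\sum\partial_iV^s_j\,\partial_jV^s_i=D,\qquad J=\tfrac12\nabla|A|^2+\phi\nabla\phi-A\nabla\phi .
\]
Where $A=0$ we have $J\cdot\nabla F=2c\phi^2|\nabla\phi|^2\ge0$. Elsewhere set
\[
\tau=\frac\phi{|A|},\qquad Y=\nabla\phi,\qquad W=\nabla|A|+c\tau Y,\qquad a=\frac{\alpha_0}{1+c\tau^2}.
\]
Then $\nabla F=2|A|W$ and $D\ge|W-c\tau Y|^2+|Y|^2$. Therefore
\begin{align*}
D+\frac{\alpha_0}{2F}J\cdot\nabla F&=D+aW\cdot\Big(W+(1-c)\tau Y-\frac{AY}{|A|}\Big)\\
&\ge(1+a)|W|^2+(1+c^2\tau^2)|Y|^2-b|W||Y|,
\end{align*}
where $b=a+|\tau|\,|a(1-c)-2c|$. Since $\alpha_0(1-c)=2c$, we have $b=a+2c^2|\tau|^3/(1+c\tau^2)$. Using $c\tau^2\le1+c\tau^2$ and $|\tau|\le1+c\tau^2$, we get $b^2\le a^2+4c^2\tau^2(1+a)$. Thus
\[
4(1+a)(1+c^2\tau^2)-b^2\ge4+4a-a^2\ge0,
\]
because $0<a\le2+2\sqrt2$.
\end{proof}

\section{A boundary H\"older estimate}
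\begin{prop}\label{holder}
There is $\beta=\beta(n,L,k_0)\in(0,1)$ such that every local solution in $Z_r$ satisfies
\begin{equation}\label{decay}
E(\rho)\le C(\rho/r)^\beta E(r)\qquad(0<\rho\le r).
\end{equation}
For $n\le8$, any $\beta\in(0,1-(n-2)/q_0)$ is allowed. Consequently, for $x,\tilde x\in Z_{r/4}$,
\begin{equation}\label{pw}
|V(x)|\le C\Big(\frac{x_n-\psi(x')}r\Big)^{\beta-1}\frac{E(r)}r,\qquad
|u(x)-u(\tilde x)|\le C\Big(\frac{|x-\tilde x|}r\Big)^\beta E(r).
\end{equation}
\end{prop}

For $n\ge9$ we need the next lemma, whose proof closes the section. Solutions here may be complex-valued.

\begin{lem}\label{cone}
Let $n\ge9$, and let $\psi$ be convex and homogeneous of degree one. If a local solution $V$ in $Z_1$ is homogeneous of degree $\lambda-1$ with $\re\lambda\le0$, then $V=0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{holder}]
The first bound in \eqref{pw} follows from \eqref{decay}, recentered at $(x',\psi(x'))$, and interior estimates. The second follows from the first by integration. Lemma \ref{second} and H\"older's inequality give \eqref{decay} with $\beta=1-(n-2)/q$. This settles $n\le8$, so let $n\ge9$.

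\emph{Step 1: cones.} Let $\psi$ be convex and homogeneous, and let $\mathcal H\subset L^2(Z_1)$ be the Hilbert space of local solutions. The operators
\[
S_\theta V=\theta V(\theta\,\cdot),\qquad0<\theta\le1,
\]
commute and satisfy $\|S_\theta V\|=E(\theta)$. By Remark \ref{compact}, $S_{1/2}$ is compact. Suppose it had an eigenvalue of modulus at least one. The eigenspace is finite-dimensional, so it would contain a common eigenvector $V$ of all $S_\theta$. The corresponding eigenvalue is continuous and multiplicative in $\theta$, hence equal to $\theta^\lambda$ with $\re\lambda\le0$. This contradicts Lemma \ref{cone}. So $S_{1/2}$ has spectral radius less than one, and $E(\theta)\to0$ as $\theta\to0$ for every $V\in\mathcal H$.

\emph{Step 2: good scales.} For $\psi\in\mathcal G$, the function $\psi_r(x')=\psi(rx')/r+\frac{k_0}2r|x'|^2$ is nondecreasing in $r$ by convexity. Hence $m(r)=\int_{|x'|<1}\psi_r$ is nondecreasing on $(0,1]$, and it is bounded uniformly over $\mathcal G$. Call $r$ \emph{good} if $r\le\eta$ and $m(r)-m(\eta r)\le\eta$.

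We claim that some $\eta\in(0,\frac12)$ has this property: whenever $r$ is good and $V$ is a local solution in $Z_r$, there is $\theta\in[\eta,\frac12]$ with $E(\theta r)\le\frac12E(r)$. If not, take counterexamples with $\eta_j\to0$, rescale $r_j$ to $1$, normalize $E(1)=1$, and use Remark \ref{compact}. The limiting graph is convex because $r_j\to0$. It is homogeneous because, for each fixed $\theta\in(0,1)$, the nonnegative difference $\psi_{r_j}-\psi_{\theta r_j}$ has integral at most $\eta_j$ for large $j$. The limiting solution has $E(\theta)\ge\frac12$ for all $\theta\le\frac12$, contrary to Step 1.

\emph{Step 3: iteration.} Start at $r_0=r$. If $r_i$ is good, put $r_{i+1}=\theta r_i$ with $\theta$ from Step 2. Otherwise put $r_{i+1}=\eta r_i$, so that $E(r_{i+1})\le\eta^{1-n/2}E(r_i)$. By monotonicity of $m$, the second case occurs at most $C/\eta$ times. Thus $E(r_i)\le C2^{-i}E(r)$ and $\eta r_i\le r_{i+1}\le r_i/2$. This gives \eqref{decay} with $\eta^\beta=\frac12$.
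\end{proof}

\begin{proof}[Proof of Lemma \ref{cone}]
Suppose $V\ne0$, and write $\lambda=-s+it$. Since $V\in L^2$, the number $a=n-2-2s$ lies in $(0,n-2]$. Let $\omega\subset S^{n-1}$ be the cross-section of the cone, with points $\theta$. In this proof $\langle\cdot\rangle$ is the mean over $\omega$, $(f,g)=\langle f\cdot\bar g\rangle$, and $\|\cdot\|$ is the associated norm. Also $\nabla$ is the spherical gradient, $\dv f=\sum_i(\nabla f^i)_i$, and $f_T=f-(f\cdot\theta)\theta$. On $\omega$ put
\[
f=u,\qquad y=\partial_ru,\qquad e=\theta\cdot y,\qquad \xi=\sum_i\theta_i\nabla f^i .
\]
Then $\dv f=-e$. Also $y-\lambda f$ is constant, by equality of mixed derivatives; this includes the case $\lambda=0$. Put
\[
P=\frac{\|\nabla f\|^2+\|y\|^2}a .
\]
We have $P>0$. Otherwise $u$ is constant, so $\phi$ is constant and homogeneous of nonzero degree, and $V=0$.

\emph{Step 1: two identities.} Test functions of the form $\chi(r)\bar g(\theta)$ give
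\begin{equation}\label{sph}
(\nabla f,\nabla g)-(\phi,\dv g)=(\lambda+n-2)(y-\phi\theta,g)\qquad(g\in H^1(\omega,\mathbb C^n)).
\end{equation}
Constant $g$ gives $\langle y-\phi\theta\rangle=0$. Hence $\|y\|^2-(\phi,e)=\bar\lambda(y-\phi\theta,f)$. Adding \eqref{sph} with $g=f$, we obtain
\[
P=(y-\phi\theta,f).
\]
The choice $g=h\theta$ in \eqref{sph}, with $h$ scalar, gives
\[
(1-\lambda)(\phi,h)=(\xi,\nabla h)-(\lambda+n-1)(e,h).
\]
We use this with $h=\theta\cdot g$ to eliminate the pressure. With
\[
\nu=\frac1{1-\lambda},\qquad X=\nu\xi,\qquad Y=y_T-X,\qquad Z=Y+n\nu e\theta,
\]
the result is $(y-\phi\theta,g)=(Z,g)-\nu(\xi,\sum_i\theta_i\nabla g^i)$. Taking $g$ constant and then $g=f$, we get
\begin{equation}\label{id1}
\langle Z\rangle=0,\qquad (Z,f)=P+(1-\bar\lambda)\|X\|^2 .
\end{equation}
Put $G=\sqrt n\,|\nu|\,\|e\|$. The relation $(Z,y)=\bar\lambda(Z,f)$ reads
\begin{equation}\label{id2}
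\|Y\|^2+(Y,X)+(1-\bar\lambda)G^2=\bar\lambda\big(P+(1-\bar\lambda)\|X\|^2\big).
\end{equation}
If $X=0$, the real part of \eqref{id2} gives $Z=0$, and then $P=0$ by \eqref{id1}. So we may normalize $\|X\|=1$.

Write $(Y,X)=x_1+ix_2$. Then \eqref{id2} gives
\[
\|Y\|^2+G^2\le t^2-x_1,\qquad x_2=-t(1+2s+P+G^2).
\]
Since $\|Y\|^2\ge x_1^2+x_2^2\ge x_1^2+t^2(1+2P)$, we deduce
\[
G^2+2Pt^2\le-x_1-x_1^2\le\tfrac14,\qquad \|Y\|^2+2G^2\le t^2-2x_1-x_1^2\le1+t^2 .
\]
By Cauchy--Schwarz, $(\|Y\|+G)^2\le\frac32(\|Y\|^2+2G^2)$. Hence
\begin{equation}\label{up}
G\le\tfrac12,\qquad P(\|Y\|+G)^2\le\tfrac32P+\tfrac3{16}-\tfrac34G^2 .
\end{equation}

\emph{Step 2: a refined Poincar\'e inequality.} The vector $b=\langle\theta\rangle$ is nonzero, since $\omega$ lies in a hemisphere. Put $f_0=f-\langle f\rangle$ and $\gamma=\langle\theta\cdot f_0\rangle-\langle\dv f\rangle/(n-1)$. Lemma \ref{poinc}, applied to $f-z\theta$ with $z\in\mathbb C$, gives
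\[
\frac{\|\nabla f\|^2}{n-1}\ge\|f_0\|^2-2\re(\bar z\gamma)-|b|^2|z|^2 .
\]
Take $z=-\gamma/|b|^2$, and set $f_*=f_0-\gamma b/|b|^2$ and $\rho=\theta\cdot f_*$. Then
\[
\|f_*\|^2=\|f_0\|^2+\frac{|\gamma|^2}{|b|^2}\le\frac{\|\nabla f\|^2}{n-1}\le\frac{n-2}{n-1}P,\qquad\langle\rho\rangle=-\frac{\langle e\rangle}{n-1}.
\]
Let $\ell=|1-\lambda|\ge1$, so that $\|\xi\|=\ell$ and $\|e\|=G\ell/\sqrt n$. We have $\nabla\rho=\xi+(f_*)_T$. Using Lemma \ref{poinc} again, together with $n\ge9$ and $G\le\frac12$,
\[
\sqrt n\,\|\rho\|\le\sqrt{\frac n{n-1}}\,(\ell+\|f_*\|)+\frac{G\ell}{n-1}\le\frac98\ell+\sqrt P .
\]

\emph{Step 3: the contradiction.} Put $\kappa=\frac98G\le\frac9{16}$. By \eqref{id1} and Step 2,
\[
\sqrt{\ell^2+2P+P^2}\le|P+1-\bar\lambda|=|(Z,f_*)|\le(\|Y\|+G)\sqrt P+\kappa\ell .
\]
By \eqref{up}, the positive number $R=\sqrt{\ell^2+2P+P^2}-\kappa\ell$ therefore satisfies
\begin{equation}\label{R}
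R^2\le\tfrac32P+\tfrac3{16}-\tfrac34G^2 .
\end{equation}
If $P\le\frac34$, then $\partial R/\partial\ell\ge\frac47-\frac9{16}>0$ for $\ell\ge1$. So
\[
R^2\ge(1+P-\kappa)^2\ge\tfrac32(1+P-\kappa)-\tfrac9{16}.
\]
With \eqref{R} this gives $G^2-\frac94G+1\le0$, which is false for $G\le\frac12$. If $P\ge\frac34$, Cauchy--Schwarz gives
\[
R^2\ge(1-\kappa^2)(2P+P^2)\ge\tfrac{175}{256}\cdot\tfrac{11}4P>\tfrac32P+\tfrac3{16},
\]
which also contradicts \eqref{R}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
Fix $\beta$ as in Proposition \ref{holder}. To obtain \eqref{new}, it suffices to prove unique solvability for $1<p<p_\beta:=q_0+\frac1{1-\beta}$. Let $V^\star_\rho(z)$ be the supremum of $|V|$ over $\Gamma(z)\cap B_\rho(z)$.

\begin{lem}\label{local}
There is $c>0$ such that, for $2\le p<p_\beta$ and every local solution in $Z_r$,
\[
\Big(\fint_{I_{cr}}(V^\star_{cr})^p\Big)^{1/p}\le C\Big(\fint_{Z_r}|V|^2\Big)^{1/2}.
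\]
\end{lem}

\begin{proof}
We may assume $r=1$, $E(1)=1$ and $p\ge q_0$. Choose $q\in[4,q_0)$ with $\mu:=(1-\beta)(p-q)<1$. Let $H$ be as in Lemma \ref{second}, and let $l=2p/q$. For $|x'|<\frac14$, put $H_\epsilon(x')=\sup_{\epsilon<t<1/4}H(x',\psi(x')+t)$. By \eqref{pw}, $H_\epsilon$ is bounded, and at height $t\in(\epsilon,\frac14)$ above the graph we have $H^{2l-2}\le Ct^{-\mu}H_\epsilon^l$. Moreover,
\[
H_\epsilon^l\le C+l\int_\epsilon^{1/4}H^{l-1}|\nabla H|\,dt .
\]
Integrate in $x'$ and use Cauchy--Schwarz and Lemma \ref{second}. This gives $\int H_\epsilon^l\le C+C(\int H_\epsilon^l)^{1/2}$. Letting $\epsilon\to0$, we see that the vertical maximal function of $V$ is bounded in $L^p$. By interior estimates, its Hardy--Littlewood maximal function dominates $V^\star_c$ on $I_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: $2<p<p_\beta$.} We follow \cite[Section 3]{gs}. Uniqueness follows from the case $p=2$. Let $V$ be the $L^2$ solution with data $g\in L^p$, and fix $\bar p\in(p,p_\beta)$. In one chart, let $F(z)$ be the supremum of $|V|$ over the vertical cone $\{x_n-z_n>2(L+1)|x'-z'|\}$, cut off at a fixed small value of $x_n$.

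Given a small surface cube $Q$, choose a cylinder $Z_\rho$ over its center, with $\rho$ comparable to the side of $Q$, such that $2Q\subset I_{c\rho}$ and $I_\rho\subset KQ$. Let $g_1$ equal $g$ on $KQ$, a constant on a fixed piece of $\partial\Omega$ away from the chart, and zero elsewhere. Choose the constant so that $\int g_1=0$. Let $V_1$ be the solution with data $g_1$, and let $V_2=V-V_1$. Define $F_Q$ and $R_Q$ from $V_1$ and $V_2$ as $F$ was defined from $V$. The $L^2$ estimate gives $\fint_{KQ}F_Q^2\le C\fint_{KQ}|g|^2$.

Now $V_2$ is a local solution in $Z_\rho$, and $\fint_{Z_\rho}|V_2|^2\le C\fint_{KQ}R_Q^2$. Lemma \ref{local} controls the part of $R_Q$ that comes from points within $c\rho$ of the vertex. Any other point of a cone with vertex in $2Q$ lies in the cones of a fixed proportion of the vertices in $KQ$. Hence
\[
\Big(\fint_{2Q}R_Q^{\bar p}\Big)^{1/\bar p}\le C\Big(\fint_{KQ}R_Q^2\Big)^{1/2}\le C\Big(\fint_{KQ}(F^2+|g|^2)\Big)^{1/2}.
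\]
Apply Lemma \ref{shen} with $f=|g|$ in finitely many charts. With the $L^2$ estimate and interior estimates, this gives $\|V^\star\|_{L^p}\le C\|g\|_{L^p}$.

\emph{Step 2: existence for $1<p<2$.} For a matrix field $G$ and a function $h$ in $L^2(\Omega)$, let $(v,\pi)$ be the variational solution of
\begin{equation}\label{dual}
\int_\Omega(\nabla v-\pi I):\nabla\varphi=\int_\Omega G:\nabla\varphi\quad(\varphi\in H^1(\Omega)),\qquad\dv v=h .
\end{equation}
It satisfies $\|\nabla v\|_{L^2}+\|\pi\|_{L^2}\le C(\|G\|_{L^2}+\|h\|_{L^2})$.

Let $b\in L^2(\partial\Omega)$ have mean zero, support in $B_r(y)$ with $y\in\partial\Omega$, and $\|b\|_{L^1}=1$. Let $V$ be the solution with data $b$. Testing each equation with the other solution gives
\[
\int_\Omega(G:\nabla u-h\phi)=\int_{\partial\Omega}b\cdot v .
\]
Suppose $G$ and $h$ vanish in $B_R(y)$, where $R\ge Cr$. Then \eqref{pw} bounds the oscillation of $v$ on the support of $b$. By duality,
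\[
\|V\|_{L^2(\Omega\setminus B_R(y))}\le C(r/R)^\beta R^{1-n/2}.
\]
Consider the set of $z\in\partial\Omega$ with $R\le|z-y|\le2R$, where $R\ge C'r$. There the mean of $V^\star$ is at most $C(r/R)^\beta R^{1-n}$. This follows from Lemma \ref{local} with $p=2$ for points of $\Gamma(z)$ within $cR$ of $z$, and from interior estimates for the other points. Summing over dyadic $R$,
\[
\int_{\partial\Omega\setminus B_{C'r}(y)}V^\star\le C .
\]
The sublinear map that sends $g$ to $V^\star$, for the solution with data $g-\fint g$, is bounded on $L^2$. By the last estimate and the Calder\'on--Zygmund decomposition, it is of weak type $(1,1)$. So it is bounded in the $L^p$ norm for $1<p<2$. Approximating $g\in L^p$ by $L^2$ data gives a solution of \eqref{stokes} with the required bound. The maximal estimate preserves nontangential convergence in the limit.

\emph{Step 3: uniqueness for $1<p<2$.} Suppose $V^\star\in L^p$ and $V\nn=0$. Take $G,h\in C_c^\infty(\Omega)$ in \eqref{dual}. By \eqref{pw}, $|\nabla v|+|\pi|\le Cd^{\beta-1}$. Let $X$ be a smooth field that points uniformly inward on $\partial\Omega$, and put $T_\epsilon x=x+\epsilon X(x)$. For small $\epsilon$ we have $d(T_\epsilon x)\ge c(d(x)+\epsilon)$.

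We may therefore use $v\circ T_\epsilon$ in \eqref{weak} and $u\circ T_\epsilon$ in \eqref{dual}. In each chart the integrands are dominated by $CV^\star(x',\psi(x'))\,d(x)^{\beta-1}$, for a large enough aperture. This function is integrable. Letting $\epsilon\to0$, we obtain
\[
\int_\Omega h\phi=\int_\Omega\nabla u:\nabla v=\int_\Omega G:\nabla u .
\]
Since $G$ and $h$ are arbitrary, $\nabla u=0$ and $\phi=0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
Let $k=15$, let $m$ be a large odd integer, and put $n=m+1+k$. We write points of $\R^n$ as $(x,y)$, where $x=(z,s)\in\R^m\times\R$ and $y\in\R^k$. Let $R_i$ be the reflection $z_i\mapsto-z_i$. A vector field is \emph{admissible} if $u\circ R_1=-R_1u$ and $u\circ R_i=R_iu$ for $3\le i\le m$. On $\R^n$ we also require that it commute with the reflection of each $y_i$. Admissible pressures have the parities of $\dv u$.

Let $\kappa\ge0$ be a convex function on $\R^{m+1}$, homogeneous of degree one and even in $z_1,z_3,\dots,z_m$. For small $\epsilon\ge0$, the map $\Theta(z,t)=(z,t+\epsilon\kappa(z,t))$ is bi-Lipschitz. Define $h$ by $h(\Theta(z,t))=\max(t,0)$. The cone
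\[
\mathcal C_\delta=\{|y|<\delta h(x)\}=\big\{s>|y|/\delta+\epsilon\kappa(z,|y|/\delta)\big\}
\]
is convex, because $t+\epsilon\kappa(z,t)$ is jointly convex and increasing in $t$.

As $\delta\to0$, the Stokes problem in $\mathcal C_\delta$ will converge to a weighted Lam\'e problem in $x$, which we call the \emph{model}. For $\Psi$ homogeneous of degree $-m-1$, put $[\Psi]=\int_{S^m}\Psi$. This bracket vanishes on divergences and obeys the change of variables formula under $\Theta$. It equals $\int_{\R^m}\Psi(z,1)\,dz$ if $\Psi$ is supported in $\{s\ge0\}$. Set
\[
\sigma(u)=\nabla u+\tfrac1k(\dv u)I,\qquad\mathfrak a(u,v)=[h^k\sigma(u):\nabla v].
\]
Here $u,v:\{h>0\}\to\mathbb C^{m+1}$ are admissible, homogeneous of degrees $\lambda$ and $2-n-\lambda$, and belong to $H^1(h^k\,dx)$ on $\{1<|x|<2\}$.

This weighted space is a subspace of $H^1$ of the Lipschitz domain $\mathcal C_1\cap\{1<|x|<2\}$, so it embeds compactly in the weighted $L^2$ space. By Hardy's inequality, smooth fields vanishing near $\{h=0\}$ are dense in it. Write $u\circ\Theta=|x|^\lambda f$ and $v\circ\Theta=|x|^{2-n-\lambda}g$. Then $\mathfrak a$ becomes a family of Fredholm operators of index zero on a fixed space, analytic in $(\lambda,\epsilon)$. We call $\lambda$ an \emph{exponent} if the kernel is nontrivial.

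An element of the kernel is a weak solution against all compactly supported test fields $\varphi$. Indeed, only the admissible part of $\varphi$ contributes. If $\varphi$ vanishes near the origin, take $v=\int_0^\infty t^{n-3+\lambda}\varphi(t\,\cdot)\,dt$. The origin is removable for $\re\lambda>0$. The same remark applies to the Stokes system below.

The following lemma is proved in Appendix A. Matrix indices run over $\{1,\dots,m,s\}$.

\begin{lem}\label{kernel}
For large odd $m$ there is a real matrix function $N$, smooth on $\{s\ge0\}\setminus\{0\}$ and homogeneous of degree $2-n$, with these properties.
\begin{itemize}
\item[(i)] Each column solves $\dv(s^k\sigma(u))=0$, and $N\circ R_i=R_iNR_i$ for all $i$.
\item[(ii)] $\int N(z,1)\,dz$ is diagonal with positive entries, and $\int N_{11}(z,1)\,dz_1>0$.
\item[(iii)] There is $\chi\in C_c(\R^{m-1})$, nonnegative and even in $z_3,\dots,z_m$, such that
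\[
B=\int\chi(z')\,\big(N_{\tau\rho}(0,z',1)\big)_{\tau,\rho\in\{2,s\}}\,dz'
\]
has negative determinant. Here $z'=(z_2,\dots,z_m)$.
\end{itemize}
\end{lem}

\begin{lem}\label{model}
For suitable $\kappa$ and $\epsilon$, the model has an isolated exponent $\lambda_0\in(0,1)$.
\end{lem}

\begin{proof}
\emph{Step 1: the kernel at $\lambda=1$, $\epsilon=0$.} Let $u$ be in the kernel. By difference quotients and Caccioppoli's inequality, all $z$-derivatives of $u$ are solutions of locally finite energy, also near the origin. By homogeneity, those of high order vanish. So $u=\sum_\gamma z^\gamma s^{1-|\gamma|}c_\gamma$. A top-order coefficient is a finite-energy solution depending only on $s$, hence is constant. Thus $u$ is linear, and the equation reads $\sigma(u)e_s=0$. By admissibility, the kernel is spanned by
\[
u_{a\tau}=z_ae_\tau,\qquad(a,\tau)\in\{(1,2),(1,s),(2,1)\}.
\]
For $(b,\rho)$ in the same index set, the fields $v_{b\rho}=\partial_b(Ne_\rho)$ are admissible and lie in the cokernel.

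\emph{Step 2: first variations.} Fix $u=u_{a\tau}$ and $v=v_{b\rho}$. The $\lambda$-derivative of the form is $[J\cdot\nabla\log|x|]$, where $J=s^k(\sigma(v)^Tu-\sigma(u)^Tv)$. Since $\dv J=0$, we may replace $\log|x|$ by $\log s$. Since $\sigma(u)e_s=0$, the derivative equals
\[
D_{a\tau,b\rho}=\int_{s=1}u\cdot\sigma(v)e_s\,dz=-\delta_{ab}\Big(1+\frac{\delta_{\tau s}}k\Big)\,\partial_s\!\int N_{\tau\rho}(z,s)\,dz\Big|_{s=1}.
\]
The last integral is homogeneous of degree $1-k$ in $s$. By Lemma \ref{kernel}(ii), $D$ is diagonal and positive. In particular, the three fields $v_{b\rho}$ are independent, so they span the cokernel.

Next, $u\circ\Theta=u$ and $\dv u=0$. Changing variables and integrating by parts,
\[
\mathfrak a(u,v\circ\Theta^{-1})=\big[s^k\big((1+\epsilon\partial_s\kappa)\partial_av^\tau-\epsilon\,\partial_a\kappa\,\partial_sv^\tau\big)\big]=-\epsilon k[s^{k-1}\kappa\,\partial_av^\tau].
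\]
So the $\epsilon$-derivative is $-\mathcal B(\kappa)$, where
\[
\mathcal B(\kappa)_{a\tau,b\rho}=k\int_{s=1}\kappa\,\partial_a\partial_bN_{\tau\rho}\,dz .
\]
By Lyapunov--Schmidt reduction, the exponents near $1$ are the zeros of a function
\begin{equation}\label{det}
\det\big((\lambda-1)D-\epsilon\mathcal B(\kappa)+O(|\lambda-1|^2+\epsilon^2)\big),
\end{equation}
which is analytic, and real for real arguments.

\emph{Step 3: the choice of $\kappa$.} Put $x'=(z',s)$. Extend $\chi$ from $\{s=1\}$ to a function of $x'$ homogeneous of degree zero, vanishing for $s\le0$. For $\eta>0$ let
\[
\kappa_\eta(x)=\max_{|\xi|=1}\big(\xi\cdot x'+\eta\chi(\xi)|z_1|\big).
\]
This function is convex and has the required symmetries. The quotient $(\kappa_\eta-|x'|)/\eta$ is bounded by $C|z_1|$ and tends to $\chi(x')|z_1|$ as $\eta\to0$. Hence
\[
\mathcal B(\kappa_\eta)=\mathcal B(|x'|)+\eta\,\mathcal B(\chi|z_1|)+o(\eta).
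\]
Since $|x'|$ does not depend on $z_1$, we have $\mathcal B(|x'|)=\operatorname{diag}(0,0,b_0)$. Here $b_0=k\int_{s=1}N_{11}\,\partial_2^2|x'|\,dz>0$ by Lemma \ref{kernel}(ii). The upper $2\times2$ block of $\mathcal B(\chi|z_1|)$ is $2kB$. Therefore
\[
\det\mathcal B(\kappa_\eta)=4k^2\eta^2b_0\det B+o(\eta^2)<0
\]
for small $\eta$. Fix such an $\eta$ and take $\kappa=\kappa_\eta$.

The cubic $\det(\mu D-\mathcal B(\kappa))$ is positive at $\mu=0$ and negative at some $\mu=-\mu_0<0$. For small $\epsilon>0$, the function \eqref{det} therefore has opposite signs at $\lambda=1$ and $\lambda=1-\epsilon\mu_0$. It has a zero between them, which is isolated by analyticity.
\end{proof}

\begin{lem}\label{thin}
For some $\delta>0$, the Stokes system in $\mathcal C_\delta$ with zero Neumann data has a nonzero solution of locally finite energy, with $u$ homogeneous of degree $\lambda$ and $0<\re\lambda<1$.
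\end{lem}

\begin{proof}
Let $\mathbb D\subset\{0<\re\lambda<1\}$ be a closed disc centered at $\lambda_0$ that contains no other exponent. Let $\Sigma_\delta=\mathcal C_\delta\cap\{1<|x|<2\}$, and let $\|\cdot\|$ be the norm of $L^2(\Sigma_\delta,\delta^{-k}dx\,dy)$. Take $F=|x|^{\lambda-2}F_0(x)$, where $F_0:\R^{m+1}\setminus\{0\}\to\mathbb C^{m+1}$ is smooth, admissible and homogeneous of degree zero. Choose $F_0$ so that the equation $\mathfrak a(u,v)=[h^kF\cdot v]$ has no solution at $\lambda_0$. This is possible because the cokernel is nontrivial.

For $\lambda\in\mathbb D$ and $t\in[0,1]$, we seek admissible $(u,\phi)$, homogeneous of degrees $\lambda$ and $\lambda-1$, such that
\begin{equation}\label{pencil}
\dv u=0,\qquad\int_{\Sigma_\delta}(\nabla u-\phi I):\nabla v=t\int_{\Sigma_\delta}(F,0)\cdot v
\end{equation}
for all admissible $v$ of degree $2-n-\lambda$.

On $\R^n\setminus\{0\}$, the Laplacian is an isomorphism from homogeneous $H^2_{\rm loc}$ functions of non-integer degree $\mu$ onto homogeneous $L^2_{\rm loc}$ functions of degree $\mu-2$. So extension by zero followed by $\nabla\Delta^{-1}$ is a right inverse of the divergence, both for fields of degree $\lambda$ and for fields of degree $2-n-\lambda$. It is bounded uniformly in $\delta\le1$ and $\lambda\in\mathbb D$.

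This has two consequences. First, \eqref{pencil} is a compact perturbation of a coercive saddle-point problem with surjective constraint. It is therefore Fredholm of index zero, and it is analytic in $\lambda$. Second, $\|\phi\|\le C(\|\nabla u\|+t)$. Taking $v=|x|^{2-n-2\re\lambda}\bar u$ then gives
\begin{equation}\label{unif}
\|\nabla u\|+\|\phi\|\le C(\|u\|+t),
\end{equation}
with $C$ independent of $\delta$.

Consider solutions $u_i$ with $\delta_i\to0$, $\lambda_i\to\lambda$, $t_i\to t$ and $\|u_i\|$ bounded. By \eqref{unif}, the fields $u_i(x,\delta_iy)$ are bounded in $H^1(\Sigma_1)$, and their $y$-derivatives tend to zero. A subsequence converges strongly in $L^2(\Sigma_1)$ to a field independent of $y$. By symmetry it has the form $(u(x),0)$.

Let $v(x)$ be smooth, admissible and of degree $2-n-\lambda$, and put $v_i=|x|^{\lambda-\lambda_i}v$. Test \eqref{pencil} with the divergence-free field $(v_i,-\frac1k\,y\dv v_i)$. Let $u_i'$ denote the first $m+1$ components of $u_i$. Since $\dv u_i=0$, the integrand on the left is
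\[
\nabla_xu_i':\nabla v_i+\tfrac1k\dv_xu_i'\,\dv v_i+O(\delta_i|\nabla u_i|).
\]
The fibre over $x$ has volume proportional to $\delta_i^kh^k$. In the limit we get
\begin{equation}\label{limit}
\mathfrak a(u,v)=t[h^kF\cdot v].
\end{equation}

Suppose now that the lemma is false. Then for all $\delta\le1$ and $\lambda\in\mathbb D$, problem \eqref{pencil} with $t=1$ has a unique solution $u_\delta(\lambda)$, analytic in $\lambda$. If $\max_{\partial\mathbb D}\|u_\delta\|$ were unbounded as $\delta\to0$, normalization would give a nonzero solution of \eqref{limit} with $t=0$ and $\lambda\in\partial\mathbb D$. This is excluded by the choice of $\mathbb D$. By the maximum principle, $\|u_\delta(\lambda_0)\|$ stays bounded. So \eqref{limit} is solvable at $\lambda_0$ with $t=1$, contrary to the choice of $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $n_0$ be the dimension fixed above, and let $\lambda$ be given by Lemma \ref{thin}. Put $p^*=(n_0-1)/(1-\re\lambda)$. The cone $\mathcal C_\delta$ is the epigraph of a convex homogeneous function. Let $\Omega$ be the corresponding bounded convex domain $Z_1$.

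The compact operator $S=S_{1/2}$ on the space $\mathcal H$ of Section 4 has the eigenvalue $2^{-\lambda}$. So there is a bounded functional $\Lambda\ne0$ on $\mathcal H$ with $\Lambda\circ S=2^{-\lambda}\Lambda$.

The variational solutions whose data are bounded, have mean zero and vanish on $I_1$ are dense in $\mathcal H$. This follows from the Hahn--Banach theorem: a trace that annihilates all such data is constant on $\partial\Omega\setminus I_1$, and hence annihilates the data of every element of $\mathcal H$. So one of these solutions, with real data $g$, has $\Lambda(V)\ne0$. For this solution,
\[
E(2^{-i})=\|S^iV\|\ge c\,2^{-i\re\lambda}.
\]
On the other hand, $V^\star\in L^p$ implies $E(r)\le Cr^{1-(n_0-1)/p}$. Thus $V^\star\notin L^p(\partial\Omega)$ for $p>p^*$. By uniqueness in $L^2$, the theorem follows for $n=n_0$.

For $n>n_0$, let $\Omega'=\Omega\times(0,1)^{n-n_0}$. Extend the same solution as $((u,0),\phi)$, independent of the new variables. Its Neumann data are $(g,0)$ on the lateral boundary and $-\phi\nn$ on the other faces. Suppose that the $L^p$ problem in $\Omega'$ is solvable for some $p>p^*$. By interpolation it is solvable for every exponent in $[2,p]$.

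If $V^\star\in L^{p_1}(\partial\Omega)$ with $2\le p_1<p$, then $|V|\le Cd^{-(n_0-1)/p_1}$. Hence $\phi\in L^{p_2}(\Omega)$ for every $p_2<p_1n_0/(n_0-1)$. The data on $\partial\Omega'$ then belong to $L^{p_2}$, and so $V^\star\in L^{p_2}(\partial\Omega)$ if also $p_2\le p$. Starting from $p_1=2$, we reach $V^\star\in L^p(\partial\Omega)$ in finitely many steps. This is a contradiction.
\end{proof}

\appendix
\section{The Neumann matrix of the model}
We prove Lemma \ref{kernel}. The two-dimensional solutions below are analogues of the known line-load solutions for an elastic half-plane with power-law modulus \cite{bbd}. We pass to higher dimensions by the classical device of differentiating in $|z|^2$.

\medskip\noindent\emph{Step 1: $m=1$.} Write $s+iz=re^{i\theta}$, and put $\gamma=(k+1)^{-1/2}=\frac14$. Suppose $f''=-\gamma^2f$, and let $u=r^{-k}(f(\theta)e_r+f'(\theta)e_\theta)$. Then
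\[
r^{-1}\partial_\theta u=(1-\gamma^2)r^{-k-1}fe_\theta,\qquad\dv u=-k(1-\gamma^2)r^{-k-1}f .
\]
So $\sigma(u)e_\theta=0$, and $s^k\sigma(u)$ has the form $r^{-1}c(\theta)\otimes e_r$, which is divergence free. The choices $f=\sin\gamma\theta$ and $f=\cos\gamma\theta$ give the columns of
\[
\begin{pmatrix}N_{zz}&N_{zs}\\N_{sz}&N_{ss}\end{pmatrix}
=\begin{pmatrix}C_--C_+&S_++S_-\\S_+-S_-&C_-+C_+\end{pmatrix},
\qquad C_\pm+iS_\pm=\frac{1\mp\gamma}2r^{-k}e^{i(1\pm\gamma)\theta}.
\]
The diagonal entries are positive, since
\begin{align*}
r^kN_{zz}&=\sin\gamma\theta\sin\theta+\gamma\cos\gamma\theta\cos\theta,\\
r^kN_{ss}&=\cos\gamma\theta\cos\theta+\gamma\sin\gamma\theta\sin\theta .
\end{align*}

\medskip\noindent\emph{Step 2: $m=2j+1$.} Let $U=c_0r^{-k}$, where $c_0>0$ is chosen so that $\int(N_{zz}-U)\,dz=0$. Define $\Psi,P,Q,T$, even in $z$ and vanishing as $|z|\to\infty$, by
\[
\partial_z^2\Psi=N_{zz}-U,\qquad\partial_zP=N_{sz},\qquad\partial_zQ=N_{zs},\qquad T=N_{ss}.
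\]
Put $\Delta_k=\Delta_z+\partial_s^2+\frac ks\partial_s$. Then $\Delta_kU=0$. Integrating the equations of Step 1 in $z$ shows that
\begin{equation}\label{pot}
k\Delta_k\Psi+p_1=0,\qquad k\Delta_kP+(\partial_s+\tfrac ks)p_1=0,\qquad p_1=U+\Delta_z\Psi+\partial_sP .
\end{equation}
The same equations hold with $(\Psi,P,U)$ replaced by $(Q,T,0)$.

Regard these functions as functions of $w=|z|^2$ and $s$, and write $U_j=(-\partial_w)^jU$, and so on. On radial functions in $\R^m$ we have $\Delta_z=4w\partial_w^2+2m\partial_w$, and $\partial_w$ intertwines this operator with the one for $m+2$. Hence the functions with subscript $j$ satisfy the same equations in dimension $m=2j+1$. It follows that
\[
N=N^{(m)}=\begin{pmatrix}U_jI+\nabla_z^2\Psi_j&\nabla_zQ_j\\(\nabla_zP_j)^T&T_j\end{pmatrix}
\]
has the required smoothness and homogeneity, and satisfies (i). Integration over two of the $z$-variables turns $U_j$ into $\pi U_{j-1}$, and likewise for the other functions. Together with $U_j>0$ and $T>0$, this gives (ii).

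\medskip\noindent\emph{Step 3: two values of $N$.} Let $M^{(m)}(z_2,s)$ be the $\{2,s\}$ block of $N^{(m)}$ at $z=z_2e_2$. Let $\mathcal K$ be the closure of the convex cone of matrices $B$ obtained from all nonnegative $\chi\in C_c$ that are even in $z_3,\dots,z_m$. It suffices to find an element of $\mathcal K$ with negative determinant.

Approximating a point mass shows that $M^{(m)}(1,1)\in\mathcal K$. Integrating out $z_4,\dots,z_m$ shows that $M^{(3)}(z_2,1)\in\mathcal K$ for every $z_2$. Letting $z_2\to\infty$ and using homogeneity, we get $M^{(3)}(1,0)\in\mathcal K$.

Put $\mathsf s=\sin\frac\pi8$ and $\mathsf c=\cos\frac\pi8$. For $s=0$ and $z>0$, the matrix of Step 1 is $z^{-15}\left(\begin{smallmatrix}\mathsf s&\mathsf c\\-\mathsf c/4&\mathsf s/4\end{smallmatrix}\right)$. Therefore
\[
M^{(3)}(1,0)=\begin{pmatrix}\frac{60}7\mathsf s-\frac{15}{14}c_0&8\mathsf c\\[2pt]-2\mathsf c&\frac{15}8\mathsf s\end{pmatrix}.
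\]
Let $\mathbf 1$ be the $2\times2$ matrix whose entries are all $1$. The function $t\mapsto\det(M^{(3)}(1,0)+t\mathbf 1)$ is affine. Its slope is the sum of the diagonal entries minus the sum of the off-diagonal entries. This is less than $11\mathsf s-6\mathsf c$, which is negative because $\tan\frac\pi8=\sqrt2-1$. Fix $t>0$ for which the determinant is negative.

It remains to show that $M^{(2j+1)}(1,1)/K_j\to\mathbf 1$ as $j\to\infty$, for some $K_j>0$. With $s=1$,
\begin{equation}\label{far}
M^{(2j+1)}(1,1)=(-\partial_w)^j\begin{pmatrix}U+2\Psi_w+4\Psi_{ww}&2Q_w\\2P_w&T\end{pmatrix}\bigg|_{w=1}.
\end{equation}
For real $\mu$ we have $r^{-k}e^{-i\mu\theta}=(1+iz)^{-(k+\mu)/2}(1-iz)^{-(k-\mu)/2}$. So the four entries inside the matrix in \eqref{far} extend analytically to $w\in\mathbb C\setminus(-\infty,-1]$.

Let $\nu=(k+1+\gamma)/2$. As $z\to i$, that is, as $w\to-1$ in the slit plane,
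\[
C_+\sim S_+/z\sim c_1(1+w)^{-\nu}\qquad\text{with }c_1>0,
\]
while $C_-$, $S_-$, $U$ and $\Psi_w$ are $o(|1+w|^{-\nu})$. Moreover,
\[
2Q_w=N_{zs}/z,\qquad2P_w=N_{sz}/z,\qquad4w\Psi_{ww}=N_{zz}-U-2\Psi_w .
\]
Hence all four entries are asymptotic to $c_1(1+w)^{-\nu}$.

The transfer theorem of Flajolet and Odlyzko \cite{fo} states that if $f$ is analytic in $\mathbb C\setminus[1,\infty)$ and $f(\zeta)\sim(1-\zeta)^{-\nu}$ as $\zeta\to1$, with $\nu>0$, then its $j$th Taylor coefficient at $0$ is asymptotic to $j^{\nu-1}/\Gamma(\nu)$. Apply it with $w=1-2\zeta$. The four entries of \eqref{far} are then asymptotic to a single positive sequence $K_j$.

For large $j$, the matrix $M^{(3)}(1,0)+tK_j^{-1}M^{(2j+1)}(1,1)$ belongs to $\mathcal K$ and has negative determinant. This proves (iii). \qed

\end{document}
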